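\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{definition}[propo]{Definition}
\newtheorem{thm}{Theorem}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\Var{{\rm Var}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\bj{{\mathbf j}}

\title{Minimax Estimation of Mutual Information for\\ Discrete-Continuous Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mutual information of a discrete-continuous mixture can be estimated consistently, but the best achievable error has been known only when the discrete part is fixed. We determine the minimax error for mixtures with any number of components, arbitrary weights and different dimensions, when the conditional densities are H\"older smooth and bounded below. The answer is the solution of one scalar equation. It is sharp up to constants when no component has probability close to $1/N$, where $N$ is the sample size. In general it is sharp up to a factor $N^{\epsilon}$ in the error and a constant factor in the sample size. For a label with $S\le N^{1-\delta}$ equally likely values and an $s$-smooth variable in dimension $d$, the rate is $\max_{m\ge1}(S^{m-1}/N^m)^{ms/((m-1)d+2ms)}$. Every order $m\ge2$ attains the maximum in some range of $S$. So the mixed problem has infinitely many phase transitions, and it can be polynomially harder than both pure problems. At $S\asymp N/\log N$ the exponent jumps from $s/(2s+d)$ to zero. We also prove that estimators with small bounded differences, including the mixed nearest neighbor estimator, are polynomially suboptimal beyond the first transition.
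\end{abstract}

\section{Introduction}

Mutual information (MI) is a standard measure of dependence in feature selection, clustering and the learning of graphical models. The data in these tasks are often neither discrete nor continuous. A stimulus from a large catalogue is paired with a real-valued response, or a measurement equals zero with positive probability and has a density otherwise. Gao, Kannan, Oh and Viswanath \cite{GKOV} proposed a nearest neighbor estimator for such mixtures and proved its consistency. Their work leaves open how many samples the mixed problem requires, and which estimator makes the best use of them.

The corresponding questions have been answered in the two pure cases. For discrete data the difficulty is the size of the alphabet, and for continuous data it is the lack of smoothness. Known rates for mixtures keep the alphabet fixed \cite{MSH}. The problem then splits into boundedly many continuous problems, and the two difficulties do not interact.

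This paper determines the minimax error when both are present. Consider the simplest case, where $X$ takes $S$ roughly equally likely values and $Y$ has, given $X$, an $s$-H\"older density on $[0,1]^d$ that is bounded below. We prove that for $2\le S\le N^{1-\delta}$ the minimax root mean squared error is of exact order
\begin{equation}\label{eq:intro}
\max_{m\ge 1}\;\left(\frac{S^{m-1}}{N^m}\right)^{\frac{ms}{(m-1)d+2ms}} .
\end{equation}
The term $m=1$ is the parametric rate $N^{-1/2}$. For bounded $S$, the term $m=2$ is the rate $N^{-4s/(4s+d)}$ of Birg\'e and Massart \cite{BM}. The terms $m\ge3$ play no role in either pure problem, but in the mixed problem each of them dominates in turn as $S$ grows.

The error remains polynomially small for surprisingly large alphabets. With only $\log^2N$ samples per value of $X$, it is $N^{-s/(2s+d)+o(1)}$, which is the rate for learning a single density from all $N$ samples. In the same situation the estimator of \cite{GKOV}, with a polylogarithmic number of neighbors, has worst-case error at least a negative power of $\log N$. With $o(\log N)$ samples per value, no estimator has a polynomial rate.

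These statements are special cases of the main result, Theorem~\ref{thm:main}, in which both $X$ and $Y$ are countable mixtures of atoms and continuous components of different dimensions. The estimator needs the smoothness parameters but not the weights of the components. Densities that approach zero, and densities with unbounded support, are not treated.

Section~\ref{sec:def} sets up the model. Section~\ref{sec:est} reviews earlier estimators, shows why they fall short, and constructs a new one. Section~\ref{sec:thm} states the upper and lower bounds, and Section~\ref{sec:ex} evaluates them in examples. Complete proofs are in the appendix.

\section{Problem Formulation}\label{sec:def}

We describe a mixed variable by a discrete label and a continuous part whose dimension depends on the label. Thus $X=(A,U)$ and $Y=(B,V)$, where $A$ and $B$ take countably many values, $U\in[0,1]^{d_a}$ when $A=a$, and $V\in[0,1]^{d_b}$ when $B=b$. A label of dimension zero is an {\em atom}. A pair $z=(a,b)$ is a {\em stratum}. It has dimension $d_z=d_a+d_b$ and weight $w_z=\Pr(A=a,B=b)$.

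Fix $s>0$, $L\ge2$ and an integer $D\ge1$, and assume $d_z\le D$. Let $\|f\|_{C^s}$ be the maximum of the sup norms of the derivatives of $f$ of orders $0,\dots,\lceil s\rceil-1$ and of the $(s+1-\lceil s\rceil)$-H\"older seminorms of those of the highest order. Let $\cF_d$ be the set of densities on $[0,1]^d$ with $\|f\|_{C^s}\le L$ and $f\ge 1/L$.

\begin{definition}
A joint law belongs to $\cP$ if, for every stratum $z=(a,b)$ with $w_z>0$,
\begin{enumerate}
\item the conditional density of $(U,V)$ belongs to $\cF_{d_z}$, provided $d_z\ge1$;
\item $1/L\le w_z/(\Pr(A=a)\Pr(B=b))\le L$.
\end{enumerate}
For positive probability vectors $u$ and $v$, let $\cP(u,v)$ consist of the laws in $\cP$ with $u_av_b/2\le w_{(a,b)}\le 2u_av_b$ for all $a,b$. The minimax error from $N$ i.i.d.\ samples is
\[
R_N(u,v)=\inf_{\widehat I}\;\sup_{P\in\cP(u,v)}\|\widehat I-I(X;Y)\|_2,\qquad
I(X;Y)=\int\log\frac{dP_{XY}}{d(P_X\times P_Y)}\,dP_{XY},
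\]
where $\|\cdot\|_2$ denotes the root mean square.
\end{definition}

The classes $\cF_d$ are preserved by marginalization and by countable mixing. So the conditional densities of $U$ given $A$, and of $V$ given $B$, also satisfy the first condition. Factoring the Radon-Nikodym derivative gives $0\le I(X;Y)\le4\log L$ and
\begin{equation}\label{eq:split}
I(X;Y)=I(A;B)+h(U|A)+h(V|B)-h(U,V|A,B).
\end{equation}
Here $h(f)=-\int\varphi(f)$ with $\varphi(y)=y\log y$, and the differential entropy in dimension zero is $0$.

The model covers Euclidean vectors whose coordinates are discrete, continuous or mixed: the label records which coordinates sit at which atoms. We take the labels to be observed. They can be recovered from the data if the number of coordinates is fixed and every atom of every coordinate has mass at least $32\log N/N$. Indeed, the atoms are then exactly the repeated values with probability $1-O(N^{-3})$. After clipping the estimate to $[0,4\log L]$, the exceptional event does not affect any rate below.

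Throughout, $N\ge4$, and sums over strata omit those of weight zero. The constants $c,C>0$ may change from line to line. They depend only on $(s,D,L)$ and on their subscripts.

\section{Estimators of Mutual Information}\label{sec:est}

\subsection{Review of Previous Works}

{\em Discrete data}: The entropy of a law on $S$ symbols can be estimated from order $S/\log S$ samples \cite{VV}. The minimax rate was found in \cite{WY,JVHW} by polynomial approximation. The lower bounds use pairs of priors with matching moments, a method that goes back to \cite{LNS} and that we also use. For the label term of \eqref{eq:split}, a digamma correction of the type introduced in \cite{Gr} will suffice.

{\em Continuous data}: For smooth integral functionals of one density the rate is $N^{-1/2}+N^{-4s/(4s+d)}$ \cite{BR,BM,La,KP,TLRV}. One expands around a pilot estimate and estimates the terms of degree at most three. The cubic term needs a multiresolution expansion from which some products are removed \cite{KP,TLRV}, and related truncations of higher order $U$-statistics appear in \cite{RLMTV}. Our construction builds on these ideas. Densities that may vanish lead to a different rate \cite{HJWW}.

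{\em Mixed random variables}: The estimator of Kraskov, St\"ogbauer and Grassberger \cite{KSG} was extended to a discrete and a continuous variable in \cite{Ross}, and to general mixtures in \cite{GKOV}, without rates. Ensemble estimators \cite{MSH,NZH} reach the parametric rate when the discrete part is fixed and the densities are smooth enough, namely $s>d/2$ in \cite{MSH}. We know of no earlier minimax result for mixtures in which the number of components grows with $N$.

\subsection{Mixed Regime}

Let $X$ have $S$ equally likely atoms, and let $Y$ have one label, of dimension $d\ge1$. Then $h(Y|X)$ is an average of $S$ entropies, each to be estimated from about $N/S$ samples. Averaging divides the variance by $S$ and leaves the bias unchanged. One should therefore undersmooth, as in divide-and-conquer regression \cite{ZDW}. Here this has to be taken so far that a single entropy estimate may have a variance polynomially large in $N$, although the entropy itself is bounded. Estimators that react only mildly to each sample cannot do this.

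\begin{propo}\label{prop:stable}
In this setting let $2\le S\le N$ and $K\ge1$. If changing one sample always changes $\widehat I$ by at most $K/N$, then
\[
\sup_{P\in\cP(u,v)}\big|\,\E\widehat I-I(X;Y)\,\big|\;\ge\; c\left(\frac{S}{KN}\right)^{2s/d}.
\]
\end{propo}

The variance proof in \cite[Appendix B]{GKOV} shows that the mixed $k$-nearest neighbor estimator has this property with $K=O(k\log N)$, when the atoms are points of a fixed Euclidean space. Section~\ref{sec:ex} compares the resulting bound with \eqref{eq:intro}.

\subsection{Proposed Estimator}

The main ingredient estimates one entropy with a prescribed bias $\omega\in(0,1]$, which may be far below the minimax error for that entropy. Fix an integer $M\ge2$. Given at least $2Mn$ samples from $f\in\cF_d$, form a pilot batch of size $Mn$ and batches $1,\dots,M$ of size $n$. The estimate $\widehat h_{n,\omega}$ is built in three steps.

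\begin{itemize}
\item {\em Polynomial approximation.} Let $\tilde f$ be the histogram of the pilot batch on cubes of side $1/\lfloor n^{1/(4d)}\rfloor$, clipped to $[1/L,L]$. Write the Taylor polynomial of degree $M$ of $\varphi$ at $\tilde f(x)$ as $\sum_{m=0}^Mc_m(x)y^m$.

\item {\em Expansion over scales.} Let $j_0$ be the least $j\ge0$ with $2^{jd}\ge n$. For $j\ge j_0$, let $\Pi_j$ be the orthogonal projection of $L^2[0,1]^d$ onto piecewise polynomials of degree at most $\lceil s\rceil-1$ on the dyadic cubes of side $2^{-j}$. Set $\Pi_{j_0-1}=0$, and let $\Lambda_j=\Pi_j-\Pi_{j-1}$ have kernel $\Lambda_j(x,x')$. For $1\le i\le m\le M$ and $\bj=(j_1,\dots,j_{m-1})$ with all $j_l\ge j_0$, put
\begin{align*}
\kappa&=\max\{j_0-1,\;j_1-1,\dots,j_{i-1}-1,\;j_i,\dots,j_{m-1}\},\\
F_l(x)&=\frac1n\sum_{x'\in\text{batch }l}\Lambda_{j_l}(x,x'),\qquad G=c_m\prod_{l=1}^{m-1}F_l,\qquad
\Theta_{m,i,\bj}=\frac1n\sum_{x\in\text{batch }m}(G-\Pi_\kappa G)(x).
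\end{align*}

\item {\em Truncation.} Let $q$ be the number of entries of $\bj$ that exceed $j_0$. Let $\sigma$ be the sum of these entries and $j^*$ their maximum. Keep $\bj$ if $q=0$ or
\begin{equation}\label{eq:keep}
\sigma+\frac{j^*}{2}\le\Big(q+\frac12\Big)J_q,\qquad J_q=\frac{\log_2(1/\omega)}{(q+1)s}.
\end{equation}
Set $\widehat h_{n,\omega}=-\int c_0-\sum_{1\le i\le m\le M}\sum_{\bj\text{ kept}}\Theta_{m,i,\bj}$.
\end{itemize}

The mean of a term is controlled by $\sigma+j^*$ and its variance by $\sigma$. Rule \eqref{eq:keep} lies between the two, so that both the discarded means and the retained standard deviations decay geometrically. The resulting variance is at most of order $\max_{m\le M}n^{-m}\omega^{-(m-1)d/(ms)}$.

It remains to choose $\omega$ in each stratum. We ask that the variance be at most $x\omega/n$, with the same $x$ in all strata. This leads to the functions
\begin{equation}\label{eq:beta}
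\beta_m(t,d,x)=\min\Big\{1,\;\big(x\,t^{m-1}\big)^{-\frac{ms}{(m-1)d+ms}}\Big\},\qquad m\ge1,\quad d\ge0,\quad t,x>0 .
\end{equation}
They are nonincreasing in $t$ and $x$ and nondecreasing in $d$, and $\beta_1=\min\{1,1/x\}$. Algorithm~\ref{alg} gives the full estimator. There $\psi$ is the digamma function and $\eta=\min\{s,1\}/(4D)$.

\begin{algorithm}[htbp]
\caption{Mutual Information Estimator of Order $M$}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $\{(A_i,U_i),(B_i,V_i)\}_{i=1}^N$;
\STATE \textbf{Parameter:} an integer $M\ge2$;
\FOR{each of the labelings $(A,B)$, $A$, $B$, with continuous part $(U,V)$, $U$, $V$ respectively}
\STATE $N_z:=$ number of samples with label $z$, and $n_z:=\lfloor N_z/(2M)\rfloor$;
\STATE call $z$ usable if $n_z\ge N^{1/(\eta M)}$;
\STATE $\omega_z(r):=\max_{m\le M}\beta_m(n_z,d_z,Nr)$ if $z$ is usable, and $\omega_z(r):=1$ otherwise;
\STATE $\hat r:=$ the solution of $r=\sum_z(N_z/N)\,\omega_z(r)$;
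\STATE $\widehat h:=\sum(N_z/N)\,\widehat h_{n_z,\omega_z(\hat r)}$ over usable $z$ with $d_z\ge1$, each term using the samples labeled $z$;
\ENDFOR
\STATE $\xi_i:=\psi(N_{(A_i,B_i)})+\psi(N)-\psi(N_{A_i})-\psi(N_{B_i})$;
\STATE $\widehat I_0:=$ the average of the $\xi_i$, each clipped to $[-\log L-6,\;\log L+6]$;
\STATE \textbf{Output:} $\widehat I^{(N)}:=\widehat I_0+\widehat h(U|A)+\widehat h(V|B)-\widehat h(U,V|A,B)$.
\end{algorithmic}
\end{algorithm}

\section{Proof of Optimality}\label{sec:thm}

Let $\beta=\sup_{m\ge1}\beta_m$, and note that $\beta(t,d,x)=1$ for $t<1$. For weights $w$ and a real number $\nu>0$, define $\rho(\nu)=\rho(\nu;w)$ as the solution $r$ of
\begin{equation}\label{eq:rho}
r=\sum_z w_z\,\beta(\nu w_z,\,d_z,\,\nu r).
\end{equation}
Define $\rho_M(\nu)$ in the same way with $\max_{m\le M}\beta_m$ in place of $\beta$. Each $\log\beta_m$ is nonincreasing and $1$-Lipschitz in $\log x$, so these solutions exist and are unique. They are nonincreasing in $\nu$, and the term $m=1$ gives
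\[
\min\{1,\nu^{-1/2}\}\le\rho_M(\nu)\le\rho(\nu)\le1 .
\]
We write $\Gamma$ for any factor, depending on $M$ and $N$, that obeys both bounds
\begin{equation}\label{eq:Gamma}
\Gamma\le(CM)^M,\qquad\qquad \Gamma\le C_\epsilon^M N^\epsilon\quad\text{for every }\epsilon>0 .
\end{equation}

\begin{thm}\label{thm:upper}
Let $M\ge2$ and $T=\max\{8MN^{1/(\eta M)},\,32\log N\}$. For every law in $\cP$, with weights $w$, and every $0<\nu\le N/(8M)$, Algorithm~\ref{alg} satisfies
\[
\|\widehat I^{(N)}-I(X;Y)\|_2\;\le\;\Gamma\,\Big(\rho(\nu;w)+\sum_{z:\;1/\nu\le w_z<T/N}w_z\Big).
\]
\end{thm}

The proof is in Appendix~\ref{app:upper}. Given the labels, the strata are independent, and the choice of $\omega_z$ makes both the total bias and the total standard deviation of order $\hat r$. The equation for $\hat r$ is an empirical version of \eqref{eq:rho}. The two marginal entropies cost no more than the joint one, because their strata are heavier and of no larger dimension.

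From now on $\rho$ and $\rho_M$ refer to the weights $w_{(a,b)}=u_av_b$, and $R_N=R_N(u,v)$. A lower bound has to exclude a variable that is nearly constant. We call $(u,v)$ {\em nondegenerate} if $u_a\le1/2$ for every atom $a$ and $v_b\le1/2$ for every atom $b$.

\begin{thm}\label{thm:lower}
If $(u,v)$ is nondegenerate, then for all $M\ge2$ and $1\le\nu\le N$,
\[
R_N\;\ge\;c^M e^{-2N/\nu}\,\rho_M(\nu).
\]
\end{thm}

The proof is in Appendix~\ref{app:lower}. Each stratum gets its own order $m$ and its own grid of bumps. The heights of the bumps are drawn from one of two priors whose first $m-1$ moments agree, so the samples cannot tell the priors apart. The $m$-th derivative of MI in each height has a definite sign, so the effects of all the bumps add up.

Together the two theorems give the main result, which is derived in Appendix~\ref{app:main}.

\begin{thm}\label{thm:main}
Let $(u,v)$ be nondegenerate.
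\begin{enumerate}
\item For every $\epsilon>0$ there is $K=K(\epsilon,s,D,L)$ such that
\[
K^{-1}N^{-\epsilon}\,\rho\Big(\frac{KN}{\log N}\Big)\;\le\;R_N\;\le\;KN^{\epsilon}\,\rho\Big(\frac{N}{K\log N}\Big).
\]
\item If $\delta>0$ and no stratum satisfies $N^{-\delta}<Nu_av_b<N^{\delta}$, then
\[
c_\delta\,\rho(N)\le R_N\le C_\delta\,\rho(N).
\]
\end{enumerate}
The constants do not depend on $u$, $v$ or $N$. Algorithm~\ref{alg} attains both upper bounds, with an order $M$ that does not depend on $(u,v)$.
\end{thm}

\section{Examples}\label{sec:ex}

In all the examples $(u,v)$ is nondegenerate.

\medskip
{\bf Example I.} Many strata of equal weight. Suppose there are $S$ strata, each of weight $1/S$ and dimension $d\ge1$. This covers a discrete $X$ with a continuous $Y$, and also two vectors that both have discrete and continuous coordinates. Let $\nu\ge S$. Solving $r=\beta_m(\nu/S,d,\nu r)$ for each $m$ gives
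\begin{equation}\label{eq:balanced}
\rho(\nu)=\sup_{m\ge1}\big(S^{m-1}/\nu^m\big)^{\frac{ms}{(m-1)d+2ms}} .
\end{equation}
For $\nu<S$ we have $\rho(\nu)=1$. The second part of Theorem~\ref{thm:main} now proves \eqref{eq:intro}. For $S\asymp N^\gamma$ with $0\le\gamma<1$ it reads
\[
R_N\asymp N^{-\min_mE_m(\gamma)},\qquad E_m(\gamma)=\frac{ms\,(m-(m-1)\gamma)}{(m-1)d+2ms}.
\]
Cross-multiplication shows that $E_m(\gamma)\le E_{m+1}(\gamma)$ exactly when
\[
\gamma\le\gamma_m:=1-\frac{d}{m\,\big((m-1)d+2(m+1)s\big)} .
\]
The numbers $\gamma_m$ increase strictly to $1$, and $\gamma_2>1/2$. So the rate is parametric exactly when $\gamma\le\gamma_1=1-d/(4s)$, and the order $m\ge2$ determines it on $[\gamma_{m-1},\gamma_m]\cap[0,1)$. For Lipschitz densities on the line, $s=d=1$, the first phases are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$\gamma$&$[0,\,3/4]$&$[3/4,\,13/14]$&$[13/14,\,29/30]$&$\cdots$&$\gamma\uparrow1$\\\hline
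exponent&$1/2$&$(4-2\gamma)/5$&$(9-6\gamma)/8$&$\cdots$&$1/3$
\end{tabular}
\end{center}

The first part of Theorem~\ref{thm:main} describes the case $S=N^{1-o(1)}$. Suppose $S=o(N/\log N)$, and take $\nu\asymp N/\log N$. Every term of \eqref{eq:balanced} is at most $\nu^{-s/(2s+d)}$, and for fixed $m$ the $m$-th term is $N^{-E_m(1)+o(1)}$. Letting $m\to\infty$ gives
\[
R_N=N^{-s/(2s+d)+o(1)} .
\]
If instead $S\log N/N\to\infty$, then $R_N=N^{-o(1)}$. If $S\ge N^{1+\delta}$, the second part gives $R_N\asymp1$. The theorem does not identify the exponent inside the window $S\asymp N/\log N$.

For comparison, in the setting of Proposition~\ref{prop:stable} an estimator with $K=N^{o(1)}$ has exponent at most $2s(1-\gamma)/d$. The inequality $E_m(\gamma)>2s(1-\gamma)/d$ is equivalent to
\[
m\big(1-4s(1-\gamma)/d\big)+(m-1)(m-2)(1-\gamma)>0 ,
\]
which holds for all $m$ when $\gamma_1<\gamma<1$. So such an estimator is polynomially suboptimal throughout this range.

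\medskip
{\bf Example II.} The pure cases. If the $S\le N^{1-\delta}$ strata of Example I have dimension zero, then $\beta=\beta_1$ and $R_N\asymp N^{-1/2}$. If there are finitely many strata with fixed weights, as for zero-inflated vectors, then $R_N\asymp N^{-1/2}+N^{-4s/(4s+d)}$, where $d$ is their largest dimension. Hence, for $s\ge d/4$ and $\gamma_1<\gamma<1$, the discrete and the continuous problem both have the parametric rate, while the mixed problem has a polynomially slower one.

\medskip
{\bf Example III.} A Zipf label. Let $X$ have atoms of weight $u_a\asymp a^{-\alpha}$ for $a=1,2,\dots$, where $\alpha>1$, and let $Y$ be continuous in dimension $d$. Then
\[
R_N=N^{-\min\left\{\frac12,\ \frac{4s}{4s+d},\ 1-\frac1\alpha\right\}+o(1)} .
\]
To see this, let $r$ be the maximum of $\nu^{-1/2}$, $\nu^{-4s/(4s+d)}$ and $\nu^{1/\alpha-1}$. The first stratum and the strata with $\nu u_a<1$ show that $\rho(\nu)\gtrsim r$. For $1\le t\le\nu$, the strata with $t\le\nu u_a<2t$ contribute at most a constant times $\sup_m(t/\nu)^{1-1/\alpha}\beta_m(t,d,\nu r)$ to \eqref{eq:rho}. For each $m$ this expression is a power of $t$, and it is at most $r$ at both $t=1$ and $t=\nu$. Summing over dyadic $t$ gives $\rho(\nu)\lesssim r\log\nu$, and the first part of Theorem~\ref{thm:main} applies.

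\section*{Appendix}
\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Let $r=\rho(\nu;w)$, so that $r\ge N^{-1/2}$. Define $g(p,d)=1$ if $Np<T$, and $g(p,d)=\beta(\nu p,d,\nu r)$ otherwise. Since $\beta=1$ when $\nu p<1$,
\[
r\;\le\;\bar g:=\sum_zw_z\,g(w_z,d_z)\;\le\; r+\sum_{z:\;1/\nu\le w_z<T/N}w_z .
\]
It suffices to show that each term of \eqref{eq:split} is estimated with error at most $\Gamma\bar g$.

Let $\cE$ be the event that, in all three labelings, every label $z$ of probability $p_z\ge T/N$ has $Np_z/2\le N_z\le2Np_z$. The Chernoff bound gives $\Pr(\cE^c)\le6(N/T)e^{-T/8}\le N^{-3}$. We use two lemmas.

\begin{lemma}\label{lem:one}
Let $f\in\cF_d$ with $1\le d\le D$, and let $n\ge1$ and $1/N\le\omega\le1$. Then $\widehat h_{n,\omega}-h(f)=\mathsf B+\mathsf Z$ for random variables with $\E\mathsf Z=0$ and
\[
\|\mathsf B\|_2\le\Gamma\,(\omega+n^{-\eta M}),\qquad
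\E\mathsf Z^2\le\Gamma^2\max_{1\le m\le M}n^{-m}\omega^{-\frac{(m-1)d}{ms}} .
\]
\end{lemma}

\begin{lemma}\label{lem:label}
$\|\widehat I_0-I(A;B)\|_2\le C\bar g$.
\end{lemma}

Fix one of the three labelings. Let $p_z$ be its label probabilities and $h_z$ its conditional entropies. Since $|h_z|\le\log L$, the sum $\sum_z(N_z/N)h_z$ is within $CN^{-1/2}$ of $\sum_zp_zh_z$ in root mean square.

Now condition on the labels of this labeling. This fixes $\hat r$ and $\omega_z=\omega_z(\hat r)$, and the continuous parts are independent samples from their conditional densities. We have $N^{-1/2}\le\hat r\le1$. For a usable $z$ it follows that $\omega_z\ge1/(N\hat r)\ge1/N\ge n_z^{-\eta M}$. The minimum in \eqref{eq:beta} is attained by its second entry, so $\omega_z\ge\beta_m(n_z,d_z,N\hat r)$ can be rewritten as
\begin{equation}\label{eq:budget}
n_z^{-m}\,\omega_z^{-\frac{(m-1)d_z}{ms}}\le\frac{N\hat r\,\omega_z}{n_z},\qquad 1\le m\le M .
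\end{equation}
The difference $\widehat h-\sum_z(N_z/N)h_z$ has three parts.
\begin{itemize}
\item Labels that are not usable have $\omega_z=1$, so they contribute at most $\hat r\log L$.
\item The terms $\mathsf B$ of Lemma~\ref{lem:one} contribute at most $2\Gamma\sum_z(N_z/N)\omega_z=2\Gamma\hat r$ in conditional root mean square.
\item The terms $\mathsf Z$ are independent and centered. By \eqref{eq:budget} and $N_z\le4Mn_z$, their weighted sum has variance at most
\[
\Gamma^2\sum_{z\text{ usable}}\frac{N_z^2}{N^2}\,\frac{N\hat r\,\omega_z}{n_z}\le4M\Gamma^2\hat r^2 .
\]
\end{itemize}
A factor $C\sqrt M$ can be absorbed in $\Gamma$. Thus the error of $\widehat h$ is at most $\Gamma\|\hat r\|_2$.

On $\cE$, a label with $Np_z\ge T$ has $n_z\ge Np_z/(8M)\ge\max\{\nu p_z,\,N^{1/(\eta M)}\}$. So $\omega_z(r)\le g(p_z,d_z)$ for every $z$ on $\cE$. The functions $\omega_z(\cdot)$ are nonincreasing, and therefore
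\[
\hat r\le\max\Big\{r,\ \sum_z\frac{N_z}N\omega_z(r)\Big\}\le r+\sum_z\frac{N_z}Ng(p_z,d_z)+\mathbb I\{\cE^c\}.
\]
The last sum is an average of $N$ i.i.d.\ variables in $[0,1]$. Hence $\|\hat r\|_2\le r+\sum_zp_zg(p_z,d_z)+2N^{-1/2}$. For the joint labeling, $\sum_zp_zg(p_z,d_z)=\bar g$. For a marginal labeling the sum is at most $\bar g$, because $g$ is nonincreasing in $p$ and nondecreasing in $d$. So $\|\hat r\|_2\le4\bar g$. Together with Lemma~\ref{lem:label}, this proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:one}}

{\em The pilot.} The histogram has at most $n^{1/4}$ cubes and pointwise bias at most $Cn^{-\eta}$. By Hoeffding's inequality, a frequency computed from $Mn$ samples deviates from its mean by at most $C\sqrt{p/(Mn)}$ in $L^p$. Take $p=2M+2$. Clipping does not increase the error, so $\|\tilde f(x)-f(x)\|_{2M+2}\le Cn^{-\eta}$ for all $x$.

For $k\ge2$ we have $\varphi^{(k)}(y)=(-1)^k(k-2)!\,y^{1-k}$. Thus $|c_m|\le C^M$, and the Taylor remainder is at most $L^M|f-\tilde f|^{M+1}$. By Minkowski's inequality,
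\begin{equation}\label{eq:taylor}
\Big\|\,h(f)+\sum_{m=0}^M\int c_mf^m\,\Big\|_2\le C^Mn^{-\eta M}.
\end{equation}
Let $\mathsf Z=\widehat h_{n,\omega}-\E[\widehat h_{n,\omega}\mid\tilde f]$ and $\mathsf B=\E[\widehat h_{n,\omega}\mid\tilde f]-h(f)$. In the rest of the proof we condition on the pilot batch.

\medskip
{\em The mean of one term.} The operators $\Pi_j$ are uniformly bounded in sup norm and reproduce polynomials on each cube. Taylor's theorem gives $\|f-\Pi_jf\|_\infty\le C2^{-js}$ for $j\ge j_0$. Hence $\|\Lambda_{j_0}f\|_\infty\le C$, and $\|\Lambda_jf\|_\infty\le C2^{-js}$ for $j>j_0$.

Expand $f^m=(\sum_{j\ge j_0}\Lambda_jf)^m$, which converges absolutely. In each $m$-tuple of indices, let $i$ be the last position at which the maximum occurs, and let $\bj$ list the other entries. For given $i$ and $\bj$, the entry at position $i$ ranges over all integers greater than $\kappa$. Therefore
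\[
f^m=\sum_{i=1}^m\sum_{\bj}\,(f-\Pi_\kappa f)\prod_{l=1}^{m-1}\Lambda_{j_l}f .
\]
The batches are independent and $\Pi_\kappa$ is self-adjoint, so $\E\Theta_{m,i,\bj}=\int c_m(f-\Pi_\kappa f)\prod_l\Lambda_{j_l}f$. These means therefore sum to $\int c_mf^m$. If $q\ge1$, then $\kappa\ge j^*-1\ge j_0$, and so
\begin{equation}\label{eq:mean}
|\E\Theta_{m,i,\bj}|\le C^M2^{-s(\sigma+j^*)} .
\end{equation}

\medskip
{\em The variance of one term.} Each $\Lambda_j$ is an orthogonal projection, and $\int\Lambda_j(x,x')^2dx'=\Lambda_j(x,x)\le C2^{jd}$. Since $f\le L$ and $2^{j_ld}\ge n$, this gives
\begin{equation}\label{eq:second}
\E F_l(x)^2\le C\,2^{j_ld}/n .
\end{equation}
Given batches $1,\dots,m-1$, the variance of $\Theta_{m,i,\bj}$ is at most $(L/n)\int(G-\Pi_\kappa G)^2\le(L/n)\int G^2$. Its conditional mean is $\int G\,(f-\Pi_\kappa f)$.

As a function of batch $l$ alone, this conditional mean is the batch average of $\Lambda_{j_l}G_l$, where $G_l=c_m(f-\Pi_\kappa f)\prod_{l'\ne l}F_{l'}$. Its variance over that batch is at most $(L/n)\int G_l^2$. The law of total variance, the Efron-Stein inequality and \eqref{eq:second} now give
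\begin{equation}\label{eq:var}
\Var\,\Theta_{m,i,\bj}\le\frac Ln\,\E\Big[\int G^2+\sum_{l=1}^{m-1}\int G_l^2\Big]
\le\frac{C^M}n\prod_{l=1}^{m-1}\frac{2^{j_ld}}n\le C^Mn^{-(q+1)}2^{d\sigma}.
\end{equation}
The last step uses $2^{j_0d}\le2^dn$. When $q=0$ we read $\sigma=0$.

\medskip
{\em Summation.} Let $q\ge1$ and $J=J_q$. Put
\[
y=\sigma+\frac{j^*}2-\Big(q+\frac12\Big)J,\qquad \Delta=j^*-\frac\sigma q\ge0 .
\]
An index is kept exactly when $y\le0$. Solving for $\sigma$ and $j^*$ gives
\begin{equation}\label{eq:lin}
\sigma-qJ=\frac{2q}{2q+1}\Big(y-\frac\Delta2\Big),\qquad
\sigma+j^*-(q+1)J=\frac{2q+2}{2q+1}\,y+\frac q{2q+1}\,\Delta .
\end{equation}
For a kept index the first expression is at most $-(|y|+\Delta)/3$. For a discarded index the second is at least $(|y|+\Delta)/3$. Let $c_*=\min\{s/3,1/6\}$. By \eqref{eq:mean} and \eqref{eq:var},
\begin{align*}
|\E\Theta_{m,i,\bj}|&\le C^M\,\omega\;2^{-c_*(|y|+\Delta)}&&\text{if $\bj$ is discarded},\\
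(\Var\,\Theta_{m,i,\bj})^{1/2}&\le C^M\Big(n^{-(q+1)}\omega^{-\frac{qd}{(q+1)s}}\Big)^{1/2}2^{-c_*(|y|+\Delta)}&&\text{if $\bj$ is kept}.
\end{align*}
Let $\Sigma_q$ be the sum of $2^{-c_*(|y|+\Delta)}$ over all values of the $q$ entries that exceed $j_0$. We bound it in two ways. First, by \eqref{eq:lin}, these entries satisfy
\[
\sum_l|j_l-J|\le q\Delta+q|j^*-J|\le2q\Delta+|\sigma-qJ|\le3q(|y|+\Delta).
\]
Hence $\Sigma_q\le\big(\sum_{j\in\mathbb Z}2^{-c_*|j-J|/(3q)}\big)^q\le(Cq)^q$. Second, $\sigma-qJ\le|y|$. So for $0<\epsilon\le c_*/s$,
\[
\Sigma_q\le2^{\epsilon sqJ}\Big(\sum_{j\ge0}2^{-\epsilon sj}\Big)^q\le\omega^{-\epsilon}C_\epsilon^q\le N^\epsilon C_\epsilon^q .
\]
Thus $\Sigma_q$ obeys \eqref{eq:Gamma}.

There are at most $M^22^M$ choices of $m$, $i$ and the positions of the entries above $j_0$. The terms with $q=0$ are all kept, and have variance at most $C^M/n$. Adding the discarded means to \eqref{eq:taylor} gives the bound on $\mathsf B$. Adding the standard deviations of the kept terms gives the bound on $\mathsf Z$. \qed

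\subsection{Proof of Lemma~\ref{lem:label}}

Let $\iota_i$ be the value of $\log\big(w_{(a,b)}/(\Pr(A=a)\Pr(B=b))\big)$ at $(A_i,B_i)$. Then $|\iota_i|\le\log L$, so the average of the $\iota_i$ estimates $I(A;B)$ with error $CN^{-1/2}$. For each labeling put $e_i=\psi(N_z)-\psi(N)-\log p_z$, where $z$ is the label of sample $i$. Then
\[
\xi_i=\iota_i+e_i^{AB}-e_i^A-e_i^B .
\]
Let $H_i=\mathbb I\{Nw_{(A_i,B_i)}\ge T\}$. Recall that $-1\le\psi(k)-\log k\le0$ for $k\ge1$. If $H_i=1$, each of the three $e_i$ is at most $C\log N$ in absolute value. On $\cE$ it is at most $2$, so $\xi_i$ is not clipped. It follows that
\[
\Big|\,\widehat I_0-\frac1N\sum_i\iota_i-\frac1N\sum_iH_i(e_i^{AB}-e_i^A-e_i^B)\,\Big|
\le\frac CN\sum_i(1-H_i)+C\log N\cdot\mathbb I\{\cE^c\}.
\]
Since $\E(1-H_i)\le\bar g$, the right side has root mean square at most $C\bar g$. It remains to show, for each labeling, that $F=\sum_iH_ie_i$ satisfies $\|F\|_2\le C\sqrt N$.

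Given sample $i$, the count $N_z$ is $1+{\rm Bino}(N-1,p)$ with $p=p_z$. Increasing the number of trials from $j-1$ to $j$ increases the mean of $\psi(1+{\rm Bino})$ by $p\,\E[1/(1+{\rm Bino}(j-1,p))]=(1-(1-p)^j)/j$. Also $-\log p=\sum_{j\ge1}(1-p)^j/j$. So the conditional mean of $e_i$ is $\sum_{j\ge N}(1-p)^j/j$, which lies in $[0,1/N]$ when $H_i=1$. Hence $|\E F|\le1$.

Let $F^{(k)}$ be the same sum with sample $k$ removed from the summation and from the counts, keeping the constant $\psi(N)$. If $z$ is the label of sample $k$, then at most $N_z-1$ other terms change, each by $1/(N_z-1)$. So $|F-F^{(k)}|\le H_k|e_k|+1$. The bounds above give $\E[H_ke_k^2]\le C$. The Efron-Stein inequality yields $\Var\,F\le\sum_k\E(F-F^{(k)})^2\le CN$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\mu_X$ give mass $u_a$ to the label $a$, spread uniformly on $[0,1]^{d_a}$. Define $\mu_Y$ likewise, and let $\mu=\mu_X\times\mu_Y$.

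Choose a smooth function $\Psi$ with compact support in $(0,1)$, and a number $p\in(0,1)$, such that
\begin{equation}\label{eq:bump}
\int\Psi=0,\qquad-\frac{4^{-D}}{80}\le\Psi\le1,\qquad{\rm Leb}\{\Psi=1\}\ge p,\qquad\int|\Psi|\le4p .
\end{equation}
For small $p$, a narrow plateau balanced by a wide shallow dip has these properties.

Select finitely many strata. If $d_z\ge1$, cut the stratum $z$ into $k_z=\ell_z^{d_z}$ equal cubes, called cells, and choose an amplitude $0<\alpha_z\le\ell_z^{-s}$. For such a cell $Q$, let $\Psi_Q$ be the tensor power $\Psi^{\otimes d_z}$ rescaled to $Q$. If $d_z=0$, the stratum is a single cell $Q$, and we take $k_z=1$, $\Psi_Q=\mathbb I_Q$ and $0<\alpha_z\le1$.

Put $g_Q=\epsilon_0\alpha_z\Psi_Q$, where $\epsilon_0\le1/100$. For heights $\theta_Q\in[-1,1]$, define
\[
f=1+\sum_Q\theta_Qg_Q,\qquad f_X=\int f\,d\mu_Y,\qquad f_Y=\int f\,d\mu_X,\qquad Z=\int f\,d\mu .
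\]
All four lie in $[1-\epsilon_0,1+\epsilon_0]$. Let $P_\theta=f\mu/Z$, and let $I(\theta)$ be its mutual information. We work with
\[
\cJ(\theta)=Z\,I(\theta)=\int\varphi(f)\,d\mu-\int\varphi(f_X)\,d\mu_X-\int\varphi(f_Y)\,d\mu_Y+\varphi(Z).
\]

\begin{lemma}\label{lem:deriv}
For a small enough $\epsilon_0=\epsilon_0(s,D,L)$, every $P_\theta$ belongs to $\cP(u,v)$ and has $I(\theta)\le1$. Moreover, for every cell $Q$ of a stratum $z$ and every $m\ge2$,
\[
\Big|\frac{\partial\cJ}{\partial\theta_Q}\Big|\le\mu(Q),\qquad
(-1)^m\frac{\partial^m\cJ}{\partial\theta_Q^m}\ge c^m(m-2)!\;\alpha_z^m\,\mu(Q).
\]
\end{lemma}

\begin{lemma}\label{lem:par}
$R_N\ge cN^{-1/2}$.
\end{lemma}

Let $r=\rho_M(\nu)$ and $x=\nu r\ge1$. Lemma~\ref{lem:par} gives
\begin{equation}\label{eq:par}
\nu^{-1/2}\le Ce^{N/\nu}R_N .
\end{equation}
This proves the theorem if $r^2<2/\nu$. Assume from now on that $r^2\ge2/\nu$.

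\medskip
{\em Choice of the cells.} Let $t_z=\nu w_z$. Let $m_z\le M$ maximize $\beta_m(t_z,d_z,x)$, and call the maximum $\beta_z$. Then $\sum_zw_z\beta_z=r$. The strata with $\beta_z\le1/x$ contribute at most $1/x\le r/2$ to this sum. So we can select finitely many strata with $\beta_z>1/x$ whose contribution is at least $r/3$. All of them have $m_z\ge2$.

Fix a selected stratum and drop the subscript $z$. Put $\tau=\min\{1,\sqrt{m\nu/N}\}$. Since $m\log(y/m)\le y$ for $y>0$, we have $\tau^m\ge e^{-N/\nu}$. If $d\ge1$, take $\ell=\lceil\beta^{-1/(ms)}\rceil$ and $\alpha=\tau\ell^{-s}$. If $d=0$, take $\alpha=\tau\beta^{1/m}$. In both cases,
\begin{equation}\label{eq:amp}
k\ge\beta^{-d/(ms)},\qquad 2^{-ms}e^{-N/\nu}\beta\le\alpha^m\le\tau^m\beta .
\end{equation}
By \eqref{eq:beta}, $\beta^{1+(m-1)d/(ms)}\le1/(xt^{m-1})$. Consequently
\begin{equation}\label{eq:sparse}
(t/k)^{m-1}\le\frac1{x\beta}<1 .
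\end{equation}
In particular every cell has $\mu(Q)=w/k<1/\nu$.

\medskip
{\em The priors.} For this stratum, put $y_i=-1+2i/m$ for $0\le i\le m$, and
\[
\pi_1=\frac12\delta_0+2^{-m}\sum_{i\text{ even}}\binom mi\delta_{y_i},\qquad
\pi_0=\frac12\delta_0+2^{-m}\sum_{i\text{ odd}}\binom mi\delta_{y_i}.
\]
By the mean value theorem for finite differences, every smooth $F$ satisfies
\begin{equation}\label{eq:fd}
\int F\,d(\pi_1-\pi_0)=m^{-m}(-1)^mF^{(m)}(y)\quad\text{for some }y\in[-1,1].
\end{equation}
So the moments of order less than $m$ agree. Since $\pi_0+\pi_1$ is symmetric, both means are zero. Under hypothesis $i\in\{0,1\}$, draw the heights independently, each from the law $\pi_i$ of its own stratum. Write $\E_i$ for the expectation.

\medskip
{\em Separation.} Change the law of the heights from $\pi_0$ to $\pi_1$ one cell at a time. Apply \eqref{eq:fd} and Lemma~\ref{lem:deriv} at each step. Since $(m-2)!/m^m\ge c^m$, we obtain from \eqref{eq:amp} that
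\begin{equation}\label{eq:sep}
\Xi:=\E_1\cJ-\E_0\cJ\ge c^Me^{-N/\nu}\sum_{z\text{ selected}}w_z\beta_z\ge c^Me^{-N/\nu}\,r/3 .
\end{equation}
Under either prior, the Efron-Stein inequality bounds the variances of $\cJ$ and of $Z$ by $\sum_Q\mu(Q)^2\le1/\nu$. Also $\E_iZ=1$ and $|I(\theta)-\cJ(\theta)|\le|Z-1|$. Therefore
\begin{equation}\label{eq:conc}
\big(\E_i(I(\theta)-\E_i\cJ)^2\big)^{1/2}\le2\nu^{-1/2}.
\end{equation}

\medskip
{\em Indistinguishability.} Observe a Poisson process with intensity $4Nf\mu$. Under either hypothesis its restrictions to the cells, and to the rest of the space, are independent. The law of the last restriction does not depend on the hypothesis.

On a cell $Q$, let $\mathcal L_y$ be the likelihood ratio of the height $y$ to the height $0$. Under the height $0$, the Poisson exponential formula gives $\E[\mathcal L_y\mathcal L_{y'}]=e^{\lambda yy'}$, where
\[
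\lambda=4N\int g_Q^2\,d\mu\le4\epsilon_0^2\,m\,(t/k)\,\beta^{2/m}\le m .
\]
Here we used \eqref{eq:amp}, \eqref{eq:sparse} and $N\tau^2\le m\nu$. The atom at zero gives $\int\mathcal L_y\,d\pi_0\ge1/2$, and any two corresponding moments of $\pi_0$ and $\pi_1$ differ by at most $1$. So the $\chi^2$-divergence between the two hypotheses on $Q$ satisfies
\[
\chi^2_Q\le2\,\E\Big(\int\mathcal L_y\,d(\pi_1-\pi_0)\Big)^2\le2\sum_{j\ge m}\frac{\lambda^j}{j!}\le2e^\lambda\frac{\lambda^m}{m!}\le2\Big(\frac{e^2\lambda}m\Big)^m .
\]
Sum over the $k$ cells of the stratum. Since $4e^2\epsilon_0^2\le1$, \eqref{eq:sparse} gives
\[
\sum_{Q\subset z}\chi_Q^2\le8e^2\epsilon_0^2\;t\,(t/k)^{m-1}\beta^2\le8e^2\epsilon_0^2\,\frac{t\beta}x=8e^2\epsilon_0^2\,\frac{w\beta}r .
\]
The sum over all cells is thus at most $8e^2\epsilon_0^2<0.01$. The total divergence is $\prod_Q(1+\chi_Q^2)-1<0.02$, so the total variation distance between the hypotheses is below $1/4$.

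\medskip
{\em Reduction to testing.} Take an estimator with worst-case error $R$. If the process has at least $N$ points, apply the estimator to $N$ of them, chosen at random and in random order. Given $\theta$, these are i.i.d.\ from $P_\theta$. Decide for the hypothesis whose mean $\E_i\cJ$ is closer to the estimate.

Since $4NZ\ge3N$, the process has fewer than $N$ points with probability at most $e^{-2N/3}<1/8$. By \eqref{eq:conc} and Chebyshev's inequality, each error probability is at most $1/8+4(R+2\nu^{-1/2})^2/\Xi^2$. The two error probabilities sum to at least $3/4$. Hence $R_N+2\nu^{-1/2}\ge\Xi/4$. Combining this with \eqref{eq:par} and \eqref{eq:sep} proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:deriv}}

On a stratum of positive dimension each bump integrates to zero, so the conditional density is the restriction of $f$. The bumps have disjoint supports and $\alpha_z\le\ell_z^{-s}$. Thus $\|f\|_{C^s}\le1+C\epsilon_0\le L$ on that stratum when $\epsilon_0$ is small. The other conditions for $\cP(u,v)$ follow from $0.98\le f/Z\le1.021$. The Radon-Nikodym derivative of $P_\theta$ with respect to the product of its marginals is $fZ/(f_Xf_Y)$, and its logarithm is at most $1$ in absolute value. This bounds $I(\theta)$, and it also bounds
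\[
\frac{\partial\cJ}{\partial\theta_Q}=\int g_Q\log\frac{fZ}{f_Xf_Y}\,d\mu .
\]

Let $z=(a,b)$. Set $u_*=u_a$ if $a$ is an atom and $u_*=0$ otherwise, and define $v_*$ likewise. Since $\int\Psi=0$, the derivatives of $f_X$, $f_Y$ and $Z$ in $\theta_Q$, evaluated at a point of $Q$, are $v_*g_Q$, $u_*g_Q$ and $u_*v_*g_Q$. The first two vanish outside the respective projections of $Q$. The formula for $\varphi^{(m)}$ therefore gives
\[
(-1)^m\frac{\partial^m\cJ}{\partial\theta_Q^m}=(m-2)!\int g_Q^m\,W\,d\mu,\qquad
f^{m-1}W=1-\Big(\frac{v_*f}{f_X}\Big)^{m-1}-\Big(\frac{u_*f}{f_Y}\Big)^{m-1}+\Big(\frac{u_*v_*f}Z\Big)^{m-1}.
\]
The ratios $f/f_X$, $f/f_Y$ and $f/Z$ lie in $[0.98,1.021]$, and $u_*,v_*\le1/2$. For $m=2$ we get $fW\ge(1-u_*)(1-v_*)-0.03\ge1/5$. For $m\ge3$ we get $f^{m-1}W\ge1-2(0.511)^2\ge1/5$. Also $f^{m-1}W\le2$. Hence $2^{1-m}/5\le W\le2^m$.

Write $d=d_z$ and $\eta_0=4^{-D}/80$. By \eqref{eq:bump}, $\Psi_Q=1$ on a fraction at least $p^d$ of $Q$. Its negative values are at least $-\eta_0$, and the average of $|\Psi_Q|$ over $Q$ is at most $(4p)^d$. So
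\[
\frac1{\mu(Q)}\int\Psi_Q^m\,W\,d\mu\ge p^d\,2^{1-m}\Big(\frac15-2(4\eta_0)^{m-1}4^d\Big)\ge\frac{p^D2^{-m}}5 .
\]
Multiplying by $(m-2)!\,(\epsilon_0\alpha_z)^m\mu(Q)$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:par}}

We first find a function $g_1$ of $X$ with $|g_1|\le1$, $\int g_1\,d\mu_X=0$ and $\int g_1^2\,d\mu_X\ge c$. If the labels of positive dimension have total mass at least $1/4$, take $g_1=\Psi^{\otimes d_a}$ on each of them and $g_1=0$ on the atoms. Otherwise, nondegeneracy gives a set $\mathcal A$ of atoms with mass in $[1/4,1/2]$, and we take $g_1=\mathbb I_{\mathcal A}-\mu_X(\mathcal A)$. Choose $g_2$ for $Y$ in the same way, and let $g=g_1\otimes g_2$.

For a small constant $\epsilon_1$ and $\theta\in[\epsilon_1/2,\epsilon_1]$, the law $(1+\theta g)\mu$ belongs to $\cP(u,v)$ and has marginals $\mu_X$ and $\mu_Y$. Its mutual information is $\int\varphi(1+\theta g)\,d\mu$. The derivative of this in $\theta$ is $\int g\log(1+\theta g)\,d\mu\ge(\theta/2)\int g^2d\mu\ge c$. The $\chi^2$-divergence between the laws at $\theta$ and $\theta'$ is at most $2(\theta-\theta')^2$. Le Cam's two-point bound with $|\theta-\theta'|=cN^{-1/2}$ gives the claim. \qed

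\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:rho}
Let $M\ge2$ and $C_0=2+D/s$.
\begin{enumerate}
\item If $w_z/2\le w'_z\le2w_z$ for all $z$, then $\rho(\nu;w')\le2\rho(\nu/2;w)$.
\item If $\lambda\ge1$, then $\rho_M(\nu/\lambda)\le\lambda^M\rho_M(\nu)$.
\item Let $\nu\ge1$ and $\zeta=\nu^{C_0/(M-1)}$. Then $\rho(\zeta\nu)\le\rho_M(\nu)$. If no $\nu w_z$ lies in $(1/\zeta,\zeta)$, then $\rho(\nu)=\rho_M(\nu)$.
\end{enumerate}
\end{lemma}

We may assume that $N$ is large in terms of $\epsilon$ or $\delta$. For bounded $N$, the claims follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:par} by adjusting the constants.

For the first part, take $M=2+\lfloor\kappa\log N\rfloor$. Choose $\kappa=\kappa(\epsilon)>0$ so small that $\Gamma\le C_\epsilon N^\epsilon$ in Theorem~\ref{thm:upper}, by \eqref{eq:Gamma} applied with $\epsilon/2$, and that $c^M\ge c^2N^{-\epsilon/2}$ in Theorem~\ref{thm:lower}. Then $N^{1/(\eta M)}\le e^{1/(\eta\kappa)}$, so $T\le C_\epsilon\log N$.

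Apply Theorem~\ref{thm:upper} with $\nu=N/T$, for which the extra sum is empty. By item 1 of Lemma~\ref{lem:rho}, the error over $\cP(u,v)$ is at most $2\Gamma\rho(N/(2T))$. This is the upper bound. Next apply Theorem~\ref{thm:lower} with $\nu=4N/(\epsilon\log N)$. It gives $R_N\ge c^2N^{-\epsilon}\rho_M(\nu)$. Since $\zeta\le e^{C_0/\kappa}$, item 3 gives the lower bound.

For the second part, fix $M$ so that $C_0/(M-1)$ and $1/(\eta M)$ are both at most $\delta/2$. Then $\Gamma\le C_\delta$, and $T\le N^\delta/2$ for large $N$. By item 3, $\rho(\nu)=\rho_M(\nu)$ at $\nu=N$ and at $\nu=N/(16M)$. Theorem~\ref{thm:lower} with $\nu=N$ gives the lower bound.

For the upper bound, use Theorem~\ref{thm:upper} with $\nu=N/(8M)$. No law in $\cP(u,v)$ has a stratum with weight in $[8M/N,\,T/N)$, so the extra sum is again empty. By items 1 and 2, the error is at most
\[
2\Gamma\,\rho_M\big(N/(16M)\big)\le2\Gamma\,(16M)^M\rho(N).
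\]
This completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:rho}}

To show that $r$ bounds the solution of \eqref{eq:rho}, it suffices to show that the right side at $r$ is at most $r$. For item 1, take $r=2\rho(\nu/2;w)$ and use the monotonicity of $\beta$. For item 2, the exponent in \eqref{eq:beta} has absolute value at most $1$, so $\beta_m(t/\lambda,d,x/\lambda)\le\lambda^m\beta_m(t,d,x)$. Now take $r=\lambda^M\rho_M(\nu)$.

For item 3, let $r=\rho_M(\nu)$ and $x=\nu r\in[1,\nu]$. We use two facts.
\begin{itemize}
\item If $t^{M-1}\le1/\nu$, then $\beta_M(t,d,x)=1$.
\item If $t^{M-1}\ge\nu^{C_0-1}$ and $m>M$, then $\beta_m(t,d,x)\le1/\nu\le1/x=\beta_1(t,d,x)$. This holds because the exponent in \eqref{eq:beta} has absolute value at least $s/(D+s)=1/(C_0-1)$.
\end{itemize}
For every $t>0$, either the first fact applies to $t$ or the second applies to $\zeta t$. With monotonicity this gives $\beta(\zeta t,d,\zeta x)\le\max_{m\le M}\beta_m(t,d,x)$, and so $\rho(\zeta\nu)\le r$. If $t\notin(1/\zeta,\zeta)$, one of the facts applies to $t$ itself, so $\beta(t,d,x)=\max_{m\le M}\beta_m(t,d,x)$. When this holds for every $t=\nu w_z$, the number $r$ solves \eqref{eq:rho}. \qed

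\section{Proof of Proposition~\ref{prop:stable}}

We use a coupling argument of the kind employed for private testing in \cite{ASZ}. In the construction of Appendix~\ref{app:lower}, select all $S$ strata. Take $\ell=\lceil(C_1KN/S)^{1/d}\rceil$ and $\alpha=\ell^{-s}$ in each of them, where $C_1\ge1$ is chosen below. Here $Z=1$, so $\cJ=I$.

Compare the choice $\theta=0$, for which $I=0$, with independent uniform signs $\theta_Q=\pm1$. For smooth $F$ we have $(F(1)+F(-1))/2-F(0)=F''(y)/2$ for some $y\in[-1,1]$. Changing one height at a time and using Lemma~\ref{lem:deriv} with $m=2$ gives $\E I(\theta)\ge c_1\alpha^2$, where $c_1=c_1(s,D,L)>0$.

We now couple an $N$-sample from $\mu$ with an $N$-sample from $P_\theta$ with random signs. The cells occupied by the samples have the same joint law in both cases, so we take them equal. Given these cells, the positions in different cells are independent.

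Put $\lambda=\epsilon_0^2\alpha^2(\int\Psi^2)^d\le\alpha^2$. In a cell with $j$ points, the $\chi^2$-divergence between the two laws of the positions is
\[
\frac{(1+\lambda)^j+(1-\lambda)^j}2-1\le\cosh(j\lambda)-1 ,
\]
and it is zero for $j\le1$. So the total variation distance is at most $j\lambda\,\mathbb I\{j\ge2\}$. Couple the positions optimally in each cell, and let $j_Q$ be the number of points in $Q$. The expected number of samples that differ is at most
\[
\sum_Q\E\big[j_Q^2\,\lambda\,\mathbb I\{j_Q\ge2\}\big]\le2\lambda\sum_Q\E[j_Q(j_Q-1)]\le\frac{2\alpha^2N^2}{S\ell^d}\le\frac{2\alpha^2N}{C_1K}.
\]
The two means of $\widehat I$ therefore differ by at most $2\alpha^2/C_1$. Take $C_1=\max\{1,4/c_1\}$. Then the bias at $\mu$ or at some $P_\theta$ is at least $c_1\alpha^2/4\ge c\,(S/(KN))^{2s/d}$. \qed

\end{document}
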